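\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,latexsym,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title[The highest Lyubeznik number]{On the highest Lyubeznik number in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A=R/I$ be a $d$-dimensional quotient of an $n$-dimensional regular local ring. When $R$ contains a field, the $d$-th Bass number of $H^{n-d}_I(R)$ counts the components of a graph attached to $A$. We prove the same formula when $R$ is unramified of mixed characteristic $(0,p)$. For ramified $R$ and $p\in I$ we show that the formula holds if $d\leq 3$ and can fail for every $d\geq 4$. In this case the Bass number is finite if $d=4$ and can be infinite if $d\geq 5$.
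\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m,k)$ be a Noetherian regular local ring of dimension $n$, let $I\subset R$ be a proper ideal, and let $A=R/I$ have dimension $d$. For an $R$-module $N$ we write $\mu^i_R(N)=\dim_k\Ext^i_R(k,N)$, and we set
$$\lambda(R,I)=\mu^d_R(H^{n-d}_I(R)).$$
If $R$ contains a field, this is the highest Lyubeznik number $\lambda_{d,d}(A)$ of \cite{L1}. It is described by a graph due to Hochster and Huneke \cite{HH}.

\begin{definition}
The graph $\Gamma_A$ has a vertex for each prime $P$ of $A$ with $\dim A/P=d$, and an edge between $P$ and $Q$ whenever $\dim A/(P+Q)=d-1$. We write $t(A)$ for the number of connected components of $\Gamma_B$, where $B=\widehat{\hat A^{\rm sh}}$.
\end{definition}

Lyubeznik \cite[1.3]{L4} proved that $\lambda_{d,d}(A)=t(A)$ in characteristic $p>0$, and Zhang \cite{Z1} proved it for all rings containing a field. This leads to the following question.

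\begin{question}\label{question}
Is $\lambda(R,I)=t(A)$ for every regular local ring $R$?
\end{question}

If $R$ is unramified of mixed characteristic, then $\lambda(R,I)$ is the highest mixed characteristic Lyubeznik number $\tilde\lambda_{d,d}(A)$ of N\'u\~nez-Betancourt and Witt \cite{NW}. By passing to the completion they define it for every local ring of residue characteristic $p>0$. Hern\'andez, N\'u\~nez-Betancourt, P\'erez and Witt \cite{HNPW} computed it for rings of dimension at least four that are complete intersections on the punctured spectrum, and St\"abler \cite{St} studied it under a depth hypothesis. Zhang \cite{Z2} proved that for unramified $R$ the socle of $H^d_\m(H^{n-d}_I(R))$ has dimension $t(A)$. This does not determine the Bass number. In mixed characteristic the modules $H^i_\m(H^j_I(R))$ need not be injective, and \cite{Z2} contains an example in which the dimension of their socle differs from $\mu^i_R(H^j_I(R))$.

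Our first result settles the unramified case with no hypothesis on $A$.

\begin{theorem}\label{unramified}
If $R$ is an unramified regular local ring of mixed characteristic, then $\lambda(R,I)=t(A)$. Consequently $\tilde\lambda_{d,d}(A)=t(A)$ for every Noetherian local ring $A$ of residue characteristic $p>0$.
\end{theorem}

In particular $\tilde\lambda_{d,d}(A)=\lambda_{d,d}(A)$ for every $A$ of characteristic $p$, although the two families of invariants do not agree in general \cite{NW}. Next we keep $A$ of characteristic $p$, as in \cite{L4}, and allow $R$ to be ramified.

\begin{theorem}\label{ramified}
Let $R$ be any regular local ring of mixed characteristic $(0,p)$ and assume $p\in I$. Then $\lambda(R,I)\geq t(A)$. Equality holds if $d\leq 3$, and $\lambda(R,I)$ is finite if $d=4$.
\end{theorem}

Both bounds on $d$ are optimal, for every $p$.

\begin{theorem}\label{examples}
Let $p$ be a prime, let $d\geq 4$, and let $s\geq 4$ be even. There are a complete ramified regular local ring $R$ of mixed characteristic $(0,p)$ and an ideal $I\ni p$ with $\dim A=d$, $t(A)=1$ and
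$$\lambda(R,I)=1+\binom s4.$$
If $d\geq 5$, there is also such a pair with $\lambda(R,I)=\infty$.
\end{theorem}

Thus Question \ref{question} has a negative answer in every dimension $d\geq 4$. For $d\leq 2$ the answer is positive for all $R$, because of Scheffelin's second vanishing theorem \cite{Sc}; see the remark after Lemma \ref{basechange}. The one case that we do not decide is that of $d=3$ with $R$ ramified and $p\notin\sqrt I$.

Ma \cite{Ma1} showed that higher local cohomology modules of ramified regular local rings can have infinitely many associated primes and infinite socles. Our examples use his idea of combining $p$-torsion in the local cohomology of a monomial ideal with a relation $p=f$. The proof of Theorem \ref{ramified} also shows that $H^j_I(R)=0$ for $j>n-\depth A$ whenever $p\in I$ (Corollary \ref{depth}). For such ideals this answers the question at the end of \cite{Ma2}.

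Section 2 contains the arguments that do not depend on the characteristic, and Section 3 recalls what we need about $D$-modules. The three theorems are proven in Sections 4, 5 and 6.

\section{Results valid in every characteristic}

We write $N[g]$ for the kernel of multiplication by $g$ on a module $N$, and $N^\vee$ for the Matlis dual of $N$. If $S$ is local with residue field $k$ and $g$ is a nonzerodivisor in its maximal ideal, there is a change of rings sequence, functorial in $N$:
\begin{multline}\label{change}
\cdots\to\Ext^{i-2}_{S/gS}(k,N/gN)\to\Ext^i_{S/gS}(k,N[g])\\
\to\Ext^i_S(k,N)\to\Ext^{i-1}_{S/gS}(k,N/gN)\to\cdots
\end{multline}

Let $T$ be a regular local ring of dimension $m$ and let $\fa\subset T$ be an ideal. We use two vanishing theorems.

(HL) If $\dim T/\fa\geq 1$, then $H^m_\fa(T)=0$ \cite[3.1]{Ha2}.

(SV) If $T$ is complete with separably closed residue field, $\dim T/\fa\geq 2$, and the punctured spectrum of $T/\fa$ is connected, then $H^{m-1}_\fa(T)=0$.

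Our theorems need (SV) only in characteristic $p$ \cite[III.5.5]{PS} and for unramified $T$ \cite{Z2}. The ramified case is proven in \cite{Sc}.

The next lemma is \cite[2.1]{L4}. The Mayer--Vietoris argument given there does not use that $R$ contains a field.

\begin{lemma}\label{split}
For each connected component of $\Gamma_A$ let $I_j\subset R$ be the intersection of the primes corresponding to its vertices. Then $H^{n-d}_I(R)\cong\bigoplus_jH^{n-d}_{I_j}(R)$.
\end{lemma}

\begin{lemma}\label{basechange}
Let $R\to R_1$ be a flat local map such that $\m R_1$ is the maximal ideal of $R_1$. Then $\lambda(R_1,IR_1)=\lambda(R,I)$ and $t(R_1/IR_1)=t(A)$.
\end{lemma}

\emph{Proof.} The first equality is flat base change. For the second, let $\omega=\Ext^{n-d}_R(A,R)$ and $\Lambda=\End_R(\omega)$. These commute with the base changes in question.

Suppose that $R$ is complete. For each component of $\Gamma_A$ let $A_j$ be the quotient of $A$ by the intersection of the corresponding primary components of zero. The map $A\to\prod A_j$ has kernel of dimension less than $d$ and cokernel of dimension less than $d-1$. Hence $\omega$ is the direct sum of the canonical modules $\omega_j$ of the $A_j$. No two of these share an associated prime, so $\Lambda=\prod\End(\omega_j)$. Each factor is a commutative local ring by \cite[3.6]{HH}. Thus the components of $\Gamma_A$ correspond to the maximal ideals of $\Lambda$.

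Applying this to $\widehat{\hat R^{\rm sh}}$, we see that in general $t(A)$ is the number of geometric points of the finite $k$-algebra $\Lambda\otimes_Rk$. That number is unchanged by extension of $k$. \qed

\medskip

There is always such an $R_1$ that is complete with algebraically closed residue field, and it is unramified if $R$ is. The two lemmas therefore reduce Question \ref{question} and Theorems \ref{unramified} and \ref{ramified} to the following case:

\smallskip
$(*)$ \emph{$R$ is complete, $k$ is algebraically closed, $A$ is reduced and equidimensional, and $\Gamma_A$ is connected.}
\smallskip

\noindent If $d\leq 2$ in $(*)$, then $H^j_I(R)=0$ for $j\neq n-d$ by (HL) and (SV). Hence $\lambda(R,I)=\mu^n_R(R)=1$, as observed in the introduction.

The following form of local duality underlies Schenzel's study of Lyubeznik numbers by means of endomorphism rings \cite{Sch}.

\begin{lemma}\label{duality}
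Let $(T,\m)$ be a complete regular local ring of dimension $m$, let $\fa$ be an ideal of height $h$, and let $N$ be any module supported on $V(\fa)$. Then $\Hom_T(N,H^h_\fa(T))\cong H^{m-h}_\m(N)^\vee$.
\end{lemma}

\emph{Proof.} The $\fa$-torsion subcomplex of the minimal injective resolution of $T$ begins in degree $h$, so the left side is $\Ext^h_T(N,T)$. The \v Cech complex on a system of parameters is a flat resolution of the injective hull $E$ of the residue field. So $H^{m-h}_\m(N)=\Tor_h^T(N,E)$, whose dual is also $\Ext^h_T(N,T)$. \qed

\medskip

Assume $(*)$ and let $u\in\m$ be a nonzerodivisor on $A$. We call two minimal primes $Q_1,Q_2$ of $I+uR$ \emph{linked} if there is a prime $P\supset Q_1+Q_2$ with $\dim A_P=2$ and the following property. The ring $T=\widehat{R_P^{\rm sh}}$ has an ideal $\fa\supset IT$ such that $T/\fa$ is two-dimensional with connected punctured spectrum, and each $Q_i$ is the contraction of a prime $\tilde Q_i\supset\fa$. The next lemma refines \cite[2.2]{Z1}.

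\begin{lemma}\label{linked}
Any two minimal primes of $I+uR$ are joined by a chain of minimal primes in which consecutive members are linked.
\end{lemma}

\emph{Proof.} We may assume $d\geq 2$. Let $A'$ be the $S_2$-ification of $A$. It is module-finite over $A$ and equidimensional, and it is local with connected graph \cite[2.7, 3.6]{HH}. By Grothendieck's connectedness theorem \cite[Ch. 19]{BS}, the graph of $A'/uA'$ is connected. Its vertices contract to minimal primes of $I+uR$, and every such prime arises in this way. So it is enough to show that the contractions of two adjacent vertices $Q_1',Q_2'$ are linked.

Let $P'\supset Q_1'+Q_2'$ be a prime of $A'$ of height two and let $P$ be its contraction to $R$. The ring $A'\otimes_RT$ is finite over $T$, so it is a product of local rings. Let $A''$ be a factor whose maximal ideal lies over $P'$. It is flat over $A'_{P'}$ with zero-dimensional closed fiber, so it has dimension and depth two. Its punctured spectrum is therefore connected \cite[2.1]{Ha1}. The same then holds for $T/\fa$, where $\fa$ is the kernel of the finite map $T\to A''$. By faithful flatness $A''$ has primes lying over $Q_1'$ and $Q_2'$, and we take $\tilde Q_1$ and $\tilde Q_2$ to be their contractions to $T$. \qed

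\section{$D$-modules and the operators $\phi$ and $\kappa$}

From now on $k$ is algebraically closed of characteristic $p$ and $V=W(k)$. In this section $S=V[[x_1,\dots,x_m]]$ and $\bar S=S/pS$. We denote by $\bar E$ the injective hull of $k$ over $\bar S$.

\subsection{Differential operators.}
The ring $D$ of $V$-linear differential operators on $S$ is free over $S$ on the divided power derivatives $\partial^{[\alpha]}$. The ring $\bar D=D/pD$ is the union of the rings $\End_{\bar S^{p^e}}(\bar S)$. Local cohomology modules of $S$ and of $\bar S$ are $D$-modules. The maps between them that come from a change of support or from the sequence $0\to S\xrightarrow{p}S\to\bar S\to 0$ are $D$-linear; see \cite{BBLSZ}.

\subsection{Bass numbers of $\bar D$-modules.}\label{bass}
Let $N$ be a $\bar D$-module. If $P$ is minimal in $\Supp N$, then $N_P$ is injective over $\bar S$ \cite{L3}. In particular each $H^i_\m(N)$ is a direct sum of copies of $\bar E$, and by \cite[1.4]{L1} the number of copies is $\mu^i_{\bar S}(N)$. It follows from (\ref{change}) that $\mu^i_S(N)=0$ for $i>\dim\Supp N+1$.

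The modules $H^j_\fa(\bar S)$ and their localizations at single elements have finite length over $\bar D$ \cite[Sec. 5]{L2}. If $N$ is a $\bar D$-subquotient of $H^j_\fa(\bar S)$, the \v Cech complex shows that $H^i_\m(N)$ has finite length too. So $\mu^i_{\bar S}(N)$ is finite.

\subsection{The operators $\phi$ and $\kappa$.}\label{operators}
Let $\phi:S\to S$ extend the Frobenius automorphism of $V$ by $\phi(x_i)=x_i^p$. Then $S$ is free over $\phi(S)$ on the monomials $x^\alpha$ with $0\leq\alpha_i<p$. Define $\kappa:S\to S$ by letting $\phi(\kappa(y))$ be the coefficient of $(x_1\cdots x_m)^{p-1}$ in $y$. For $s,y\in S$ and $e\geq 1$ we have
\begin{equation}\label{kappa}
\kappa(\phi(s)y)=s\kappa(y),\qquad y=\sum_{0\leq\alpha_i<p^e}x^\alpha\,\phi^e\kappa^e(x^{\alpha^*}y),
\end{equation}
where $\alpha^*_i=p^e-1-\alpha_i$.

Let $J$ be an ideal containing $p$. Then $\phi(J)S$ is contained in $J$ and has the same radical, so $H^j_J(\phi_*S)=\phi_*H^j_J(S)$. The $S$-linear maps $\phi:S\to\phi_*S$ and $\kappa:\phi_*S\to S$ therefore induce additive maps $\phi$ and $\kappa$ on $H=H^j_J(S)$, and (\ref{kappa}) holds for $y\in H$. We need two properties of these maps.

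(a) The image of $\Ext^j_S(S/J^i,S)$ in $H$ is stable under $\kappa$. Indeed, since $\phi(J^i)\subset J^i$, it lies in the image of $\Ext^j_S(S/\phi(J^i)S,S)$. As $\phi$ is flat, the latter module is $\Ext^j_S(S/J^i,\phi_*S)$, which $\kappa$ maps to $\Ext^j_S(S/J^i,S)$.

(b) The map $\phi^e\kappa^e$ acts on $H[p]$ as an element of $\bar D$. Indeed, on $\bar S$ it is $\bar S^{p^e}$-linear, hence an element of $\bar D$. The \v Cech complex on the $p^e$-th powers of generators of $J$ shows that it acts on $H^{j-1}_J(\bar S)$ as this element. The surjection $H^{j-1}_J(\bar S)\to H[p]$ commutes with $\phi$, $\kappa$ and $D$.

\subsection{Stable images.}\label{stable}
Let $N$ be a finitely generated $S$-module killed by a power of $p$, with an additive map $\kappa$ satisfying the first identity in (\ref{kappa}). Then the descending chain of submodules $\kappa^e(N)$ stabilizes. For $pN=0$ this is a theorem of Gabber, dual to a theorem of Hartshorne--Speiser and Lyubeznik; see \cite[2.14]{BB}.

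In general, the case of $N/pN$ gives an $a$ such that $N_0=\kappa^a(N)$ satisfies $N_0=\kappa(N_0)+N_1$ with $N_1=N_0\cap pN$. By induction on the power of $p$ we have $\kappa^b(N_1)=\kappa^{b+1}(N_1)$ for large $b$, and then $\kappa^b(N_0)=\kappa^{b+1}(N_0)$.

\section{Proof of Theorem \ref{unramified}}

We assume $(*)$, so that $R=S=V[[x_1,\dots,x_{n-1}]]$. Put $c=n-d$ and $M=H^c_I(S)$. We have to show that $\mu^d_S(M)=1$. This is clear for $d=0$, so let $d\geq 1$. We first express $\mu^d_S(M)$ as the rank of a module of homomorphisms in characteristic $p$ (Lemma \ref{reduction}). We then show that such a homomorphism is determined by a single localization (Lemma \ref{continuation}), and finish with Lemma \ref{constants}.

The singular locus of $A$ is closed and contains no minimal prime. By prime avoidance there is an $r\in\m$ that vanishes on the singular locus and lies in exactly those minimal primes of $I$ that do not contain $p$. Set
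$$u=p+r,\qquad\fb=I+uS.$$
Then $u$ is a nonzerodivisor on $A$. Every prime containing $I$ contains $p$ or $r$, so $p\in\sqrt\fb$. Thus the minimal primes of $\fb$ may be viewed as primes of $\bar S$ of height $c$. Since $H^c_\fb(S)=0$, we have
$$\bar M:=H^c_\fb(\bar S)=H^{c+1}_\fb(S)[p].$$
Let $N$ be the kernel of the natural map $\bar M\to H^{c+1}_I(S)$. It is a $\bar D$-submodule of $\bar M$.

\begin{lemma}\label{reduction}
The $\bar S$-module $\mathcal H=\Hom_{\bar S}(N,\bar M)$ is free of finite rank $\mu^d_S(M)$.
\end{lemma}

\emph{Proof.} We claim that $pM_u=M_u$. It is enough to check this at primes $P\supset I+pS$ with $u\notin P$. For such a prime $r\notin P$, so $A_P$ is regular and $p\in IS_P$. Then $I\bar S_P$ is generated by $c-1$ elements, and $M_P/pM_P\subset H^c_I(\bar S_P)=0$. This proves the claim.

The exact sequence
$$0\to M\to M_u\to H^{c+1}_\fb(S)\to H^{c+1}_I(S)$$
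shows that $K=M_u/M$ has $K[p]=N$. By the claim $pK=K$. Since $\Ext^i_S(k,M_u)=0$ for all $i$, we get from (\ref{change}) that
$$\mu^d_S(M)=\mu^{d-1}_S(K)=\mu^{d-1}_{\bar S}(N).$$
By \S\ref{bass} this number is finite, and $H^{d-1}_\m(N)$ is the sum of that many copies of $\bar E$. Now apply Lemma \ref{duality} to $\bar S$. \qed

\medskip

Let $Q$ be a minimal prime of $\fb$. By (HL) we have $H^{c+1}_I(S)_Q=0$. So $N_Q=\bar M_Q$, and this is the injective hull of $\bar S/Q$ over $\bar S$. Its endomorphism ring is the completion $\widehat{\bar S_Q}$. Localization therefore defines an $\bar S$-linear map
$$\rho_Q:\mathcal H\to\widehat{\bar S_Q}$$
that sends the inclusion $N\subset\bar M$ to $1$.

\begin{lemma}\label{continuation}
Each $\rho_Q$ is injective.
\end{lemma}

\emph{Proof.} The module $\bar M$ embeds in $\bigoplus_Q\bar M_Q$, so an element $\psi\in\mathcal H$ is zero if all $\rho_Q(\psi)$ are zero. By Lemma \ref{linked} it is enough to show that $\rho_{Q_1}(\psi)=0$ implies $\rho_{Q_2}(\psi)=0$ when $Q_1$ and $Q_2$ are linked.

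Let $T,\fa,\tilde Q_1,\tilde Q_2$ be as in the definition of linked primes. The ring $T$ is unramified of dimension $c+2$. Put $\bar T=T/pT$ and $\fc=\fa+uT$. Then $\dim T/\fc=1$, and each $\tilde Q_i$ is a minimal prime of both $\fc$ and $\fb T$. The module $N_0=H^c_\fc(\bar T)$ is the $\fc$-torsion submodule of $\bar M\otimes_ST=H^c_\fb(\bar T)$. Its map to $H^{c+1}_I(T)$ factors through $H^{c+1}_\fa(T)$, which vanishes by (SV). Hence
$$N_0\subset N\otimes_ST\subset\bar M\otimes_ST,$$
and these three modules have the same localization at each $\tilde Q_i$.

By (HL), $H^j_\fc(\bar T)=0$ for $j\neq c$. So $H^1_{\m_T}(N_0)=H^{c+1}_{\m_T}(\bar T)$, and Lemma \ref{duality} gives
$$\Hom_{\bar T}(N_0,\bar M\otimes_ST)\cong\bar T.$$
Let $\iota$ be the inclusion of $N_0$ and let $\psi_0$ be the restriction of $\psi\otimes T$ to $N_0$. Then $a\psi_0=b\iota$ for some $a,b\in\bar T$ with $a\neq 0$. At $\tilde Q_1$ the map $\psi_0$ localizes to zero, while $\iota$ localizes to the identity of a faithful $\bar T$-module. So $b=0$, and hence $\psi_0=0$. It follows that $\psi\otimes T$ vanishes at $\tilde Q_2$. Since $S_{Q_2}\to T_{\tilde Q_2}$ is faithfully flat, $\rho_{Q_2}(\psi)=0$. \qed

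\begin{lemma}\label{constants}
Let $Q$ be a prime of $\bar S$. A nonzero finitely generated $\bar S$-submodule $L\subset\widehat{\bar S_Q}$ that is stable under $\bar D$ equals $\bar S$.
\end{lemma}

\emph{Proof.} We use the classical projection onto horizontal sections. For $y\in L$ the series $\Pi(y)=\sum_\alpha(-x)^\alpha\partial^{[\alpha]}y$ converges in the $\m$-adic topology of $L$. We have $\Pi(y)\equiv y$ modulo $\m L$, and the Leibniz rule gives $\partial^{[\beta]}\Pi(y)=0$ for $\beta\neq 0$. By Nakayama's lemma it suffices to show that an element $a\in\widehat{\bar S_Q}$ killed by all $\partial^{[\beta]}$ with $\beta\neq0$ lies in $k$.

The $x_i$ form a $p$-basis of $\widehat{\bar S_Q}$, so $a$ is a $p^e$-th power for every $e$. The same is true of its image $\bar a$ in the fraction field of $\bar S/Q$. The normalization of $\bar S/Q$ is a Noetherian normal local domain with residue field $k$. A nonzero element of the fraction field that is a $p^e$-th power for every $e$ has trivial divisor, so it is a unit of the normalization. Thus $\bar a$ lies in the normalization. Let $a_0\in k$ be its residue. Since $k$ is perfect, the same remark applies to the nonunit $\bar a-a_0$, which is therefore zero. Now $a-a_0$ is a nonunit of $\widehat{\bar S_Q}$ and a $p^e$-th power for every $e$, so $a=a_0$. \qed

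\medskip

We can now finish the proof. For $\psi\in\mathcal H$ the Leibniz rule shows that
$$\psi^{[\alpha]}=\sum_{\beta+\gamma=\alpha}(-1)^{|\gamma|}\partial^{[\beta]}\circ\psi\circ\partial^{[\gamma]}$$
is again $\bar S$-linear and that $\rho_Q(\psi^{[\alpha]})=\partial^{[\alpha]}\rho_Q(\psi)$. So $\rho_Q(\mathcal H)$ is stable under $\bar D$. It is finitely generated and contains $1$, so it equals $\bar S$ by Lemma \ref{constants}. Hence $\mathcal H\cong\bar S$ by Lemma \ref{continuation}, and $\mu^d_S(M)=1$ by Lemma \ref{reduction}. \qed

\section{Proof of Theorem \ref{ramified}}

Let $R$ be a complete regular local ring of mixed characteristic with residue field $k$. Sending the variables to a regular system of parameters, we can write
$$R=S/gS,\qquad S=V[[x_1,\dots,x_n]],\qquad g=p-f,$$
with $f\in(x_1,\dots,x_n)S$ and $f\notin pS$. Let $p\in I$ and let $J\subset S$ be the preimage of $I$, so that $J$ contains $p$ and $g$. We compare $\lambda(R,I)$ with $\lambda(S,J)$, which is known by Theorem \ref{unramified}.

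The key step is the following proposition. The last paragraph of its proof adapts the argument of \cite{ABL} that a root of an $F$-module generates it as a $D$-module.

\begin{proposition}\label{divisible}
Let $H=H^j_J(S)$. For all large $a$, the submodule $H'=p^aH$ is independent of $a$ and satisfies $gH'=H'$.
\end{proposition}

\emph{Proof.} The $\bar D$-module $H[p]$ is a quotient of $H^{j-1}_J(\bar S)$, so it has finite length. Hence the chain $H[p]\cap p^iH$ is constant for $i\geq a$, say. Then multiplication by $p$ from $p^iH/p^{i+1}H$ to $p^{i+1}H/p^{i+2}H$ is injective for $i\geq a$. Every element of $H$ is killed by a power of $p$, so $H'=p^aH$ satisfies $pH'=H'$.

Let $N_i$ be the intersection of $H'$ with the image of $\Ext^j_S(S/J^i,S)$. The $N_i$ form an increasing chain with union $H'$. Each is finitely generated, killed by $J^i$, and stable under $\kappa$ by \S\ref{operators}(a). By \S\ref{stable}, $U_i=\kappa^e(N_i)$ is independent of $e\gg0$, and $\kappa(U_i)=U_i$. Put $U=\bigcup U_i$. For each $i$ there is an $i'$ with $N_i\subset pN_{i'}$, and applying $\kappa^e$ gives $U_i\subset pU_{i'}$. Thus $pU=U$.

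Write $\phi^e(g)=g^{p^e}+pw$. The constant term of $g$ is $p$, so $w$ has constant term $1-p^{p^e-1}$ and is a unit. If $p^e\geq i$, then $g^{p^e}$ kills $U_i$, and therefore
$$gU_i=g\kappa^e(U_i)=\kappa^e(\phi^e(g)U_i)=\kappa^e(pwU_i)=pU_i.$$
Thus $gU=U$ as well.

Let $L\subset H'$ be the $D$-submodule generated by $U$. Clearly $pL=L$. If $\partial\in D$ has order at most $b$, then $\partial g^{b+1}\in gD$. So $\partial U=\partial g^{b+1}U\subset gL$, which shows that $gL=L$.

It remains to see that $L=H'$. Since $pL=L$ and $H'$ is $p$-power torsion, it is enough to show that $H'[p]\subset L$. Let $y\in N_i[p]$ and choose $e$ with $\kappa^e(N_i[p])=\kappa^{2e}(N_i[p])\subset U$. Then each $\kappa^e(x^{\alpha^*}y)$ equals $\kappa^e(z_\alpha)$ for some $z_\alpha\in U[p]$. By (\ref{kappa}) we have $y=\sum x^\alpha\phi^e\kappa^e(z_\alpha)$, and this lies in $L$ by \S\ref{operators}(b). \qed

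\medskip

Before returning to Bass numbers we record a consequence.

\begin{corollary}\label{depth}
Let $R$ be any $n$-dimensional regular local ring of mixed characteristic $(0,p)$ and let $p\in I$. Then $H^j_I(R)=0$ for $j>n-\depth R/I$.
\end{corollary}

\emph{Proof.} After a base change as in Lemma \ref{basechange} we may use the notation above. Let $j>n-\depth R/I$. Then $H^j_J(\bar S)=0$ by \cite[III.4.1]{PS}. So $p$ is surjective on $H^j_J(S)$ and injective on $H^{j+1}_J(S)$. The second module is $p$-power torsion, hence zero. Therefore $H^j_I(R)=H^j_J(S)/gH^j_J(S)$, which vanishes by Proposition \ref{divisible}. \qed

\medskip

Now assume $(*)$. Put $h=n+1-d$, which is the height of $J$, and set
$$M=H^h_J(S),\qquad C=M/p^aM\quad(a\gg0).$$
The next proposition gives an exact formula for the failure of Question \ref{question}.

\begin{proposition}\label{formula}
The support of $C$ has dimension at most $d-3$, so that $C=0$ if $d\leq2$. Moreover
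$$\lambda(R,I)=1+\mu^{d-2}_R(C/gC)=1+\mu^d_R(C[g]).$$
\end{proposition}

\emph{Proof.} Let $P\supset J$ be a prime with $\dim A_P\leq 2$. Put $T=\widehat{S_P^{\rm sh}}$ and $\bar T=T/pT$. By Lemma \ref{split}, $M\otimes_ST$ is a direct sum of modules $H^h_\fa(T)$, where $T/\fa$ is equidimensional of dimension $\dim A_P$ and has connected graph. The cokernel of $p$ on such a summand embeds in $H^h_\fa(\bar T)$. We have $\dim\bar T=h-1+\dim A_P$. So $H^h_\fa(\bar T)$ vanishes for dimension reasons, by (HL), or by (SV), according as $\dim A_P$ is $0$, $1$ or $2$. Hence $pM_P=M_P$, which proves the first assertion.

The factors $p^iC/p^{i+1}C$ are $\bar D$-modules, so \S\ref{bass} gives $\Ext^i_S(k,C)=0$ for $i\geq d-1$. By Proposition \ref{divisible} we have $M/gM=C/gC$. The long exact sequence of $0\to S\xrightarrow{g}S\to R\to0$ gives $M[g]=H^{n-d}_I(R)$. Thus (\ref{change}) for $M$ reads
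\begin{multline*}
\Ext^{d-1}_S(k,M)\to\Ext^{d-2}_R(k,C/gC)\to\Ext^d_R(k,H^{n-d}_I(R))\\
\to\Ext^d_S(k,M)\to\Ext^{d-1}_R(k,C/gC).
\end{multline*}
By functoriality the first and last maps factor through $\Ext^{d-1}_S(k,C)$ and $\Ext^d_S(k,C)$, so both are zero. Since $\mu^d_S(M)=1$ by Theorem \ref{unramified}, we get the first formula. The second follows from (\ref{change}) for $C$. \qed

\medskip

Proposition \ref{formula} proves the inequality in Theorem \ref{ramified}, and the equality for $d\leq2$. For the remaining assertions let $N$ be one of the finitely many nonzero factors $p^iC/p^{i+1}C$. It is a quotient of $M/pM\subset H^h_J(\bar S)$, and $g$ acts on it as the nonzero element $-f$ of the domain $\bar S$. Note that $f$ is surjective on every injective $\bar S$-module.

If $d=3$, then $N$ is supported at $\m$, so it is injective and $gN=N$. Hence $C=gC$ and $\lambda(R,I)=1$.

If $d=4$, then $\dim\Supp N\leq1$ and there is an exact sequence
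$$0\to H^0_\m(N)\to N\to\bigoplus_{\dim \bar S/P=1}N_P\to H^1_\m(N)\to0.$$
By \S\ref{bass} the first and third terms are injective and the last is Artinian. So $N/fN$ is a quotient of $H^1_\m(N)[f]$ and is Artinian. Hence $C/gC$ is Artinian, and $\lambda(R,I)$ is finite. \qed

\section{Proof of Theorem \ref{examples}}

Replacing $(R,I)$ by $(R[[z]],IR[[z]])$ raises $d$ by one. It changes neither $t(A)$ nor $\lambda(R,I)$, because $z$ is a nonzerodivisor on $H^{n-d}_I(R)\otimes_RR[[z]]$ with quotient $H^{n-d}_I(R)$. So we only need the finite examples for $d=4$ and an infinite one for $d=5$.

Let $\Delta$ be a pure simplicial complex of dimension $d-1$ on a subset of $\{1,\dots,n\}$. Let $I_\Delta\subset V[x]=V[x_1,\dots,x_n]$ be its Stanley--Reisner ideal, which contains the variables that are not vertices. We take $J=pS+I_\Delta S$ and $g=p-f$, where $f\in I_\Delta$ is a form of degree at least two that is nonzero modulo $p$. Then $R=S/gS$ is a ramified regular local ring, and $A$ is the completed Stanley--Reisner ring of $\Delta$ over $k$. The modules $M$ and $C$ of Section 5 are obtained by flat base change from $\mathbb Z^n$-graded $V[x]$-modules, which we denote by the same letters.

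For $a\in\mathbb Z^n$ put $\sigma(a)=\{i:a_i\geq0\}$. Let $H_i(\Delta|\sigma)$ be the homology, with coefficients in $V$, of the augmented chain complex of $\Delta$ modulo the faces not containing $\sigma$. This is the reduced homology of $\Delta$ if $\sigma=\emptyset$, the local homology at an interior point of $\sigma$ if $\sigma$ is a nonempty face, and zero otherwise. The following is a version over $V$ of the standard computation in \cite{Mu}.

\begin{lemma}\label{graded}
The graded piece $C_a$ is the torsion submodule of $H_{d-2}(\Delta|\sigma(a))$, and the variables act by the natural maps.
\end{lemma}

\emph{Proof.} The tensor product of the complexes $V[x_i^{\pm1}]\to V[x_i^{\pm1}]/V[x_i]$ is a resolution of $V[x]$. Its term of degree $j$ is a sum of modules $E_F$ with $|F|=n-j$, where $x_i$ is invertible on $E_F$ for $i\in F$ and locally nilpotent for $i\notin F$. If $F\in\Delta$, then $E_F$ is $I_\Delta$-torsion. Otherwise a monomial of $I_\Delta$ acts invertibly on it. So the subcomplex of the $E_F$ with $F\in\Delta$ computes local cohomology with support in $I_\Delta$, also after tensoring with any $V$-module. In degree $a$ this subcomplex is the chain complex that defines $H_*(\Delta|\sigma(a))$.

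Now $M=H^{n-d}_{I_\Delta}(V[x]\otimes_VW)$ with $W=V[1/p]/V$. By the universal coefficient theorem, $M_a$ is an extension of the torsion of $H_{d-2}(\Delta|\sigma(a))$ by the divisible module $H_{d-1}(\Delta|\sigma(a))\otimes_VW$. The lemma follows. \qed

\subsection{Dimension four.}
Choose distinct complex numbers $v_1,\dots,v_s$. Let $\pi:\Sigma\to\mathbb P^1(\mathbb C)$ be the compact Riemann surface of the equation
$$w^p=\prod_{j=1}^s(z-v_j)^{(-1)^j}.$$
Since $s$ is even, $\pi$ is totally ramified over the $v_j$ and unramified elsewhere. Let $\Delta$ be a triangulation of the mapping cone of $\pi$ in which the $v_j$ are vertices and no two of them lie in a common face. The complement of the sphere and the cone point is a dense connected $3$-manifold. So $\Delta$ is pure of dimension three and $\Gamma_A$ is connected.

There is an exact sequence $0\to V/pV\to H_2(\Delta)\to H_1(\Sigma;V)\to0$. Thus the torsion of $H_2(\Delta)$ is $k$, generated by the class of the sphere. The link of a point $q$ of the sphere is a circle with one disc attached for each point of $\pi^{-1}(q)$, the attaching degree being the ramification index. So the second local homology group at $q=v_j$ is $k$, generated by the class of the sphere, and it is zero at the other points of the sphere. At points off the sphere the link is an orientable surface, and there is no torsion.

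Let $z_j$ be the variable of the vertex $v_j$, let $P_j\subset\bar S$ be generated by all the other variables, and put $H_j=H^{n-1}_{P_j}(\bar S)$. The module $E_j=(H_j)_{z_j}$ is the injective hull of $\bar S/P_j$, and $E_j/H_j=\bar E$. By Lemma \ref{graded}, $C_a=k$ if $\sigma(a)$ is empty or is one of the $\{v_j\}$, and $C_a=0$ otherwise. Moreover $C$ is the fiber product of $E_1,\dots,E_s$ over $\bar E$. In particular there is an exact sequence
\begin{equation}\label{extension}
0\to\bigoplus_jH_j\to C\to\bar E\to0.
\end{equation}

Let the variables be those of the vertices of $\Delta$ together with $s$ further variables $y_1,\dots,y_s$, and set
$$\ell_j=y_j+\sum_{i\neq j}z_i,\qquad f=\ell_1\cdots\ell_s.$$
Each face contains at most one $v_j$, so some $\ell_j$ vanishes on the corresponding coordinate subspace. Hence $f\in I_\Delta$. The $\ell_j$ are part of a regular system of parameters of $R$, and $\ell_i\in P_j$ if and only if $i=j$.

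The element $f/\ell_j$ acts bijectively on $E_j$. The element $\ell_j$ acts surjectively on $E_j$, and also on $H_j$ because it is one of $n-1$ generators of $P_j$. So the image of $E_j[f]=E_j[\ell_j]$ in $\bar E$ is $\bar E[\ell_j]$, and the snake lemma gives $H_j/fH_j\cong\bar E[f]/\bar E[\ell_j]$. Applying the snake lemma to (\ref{extension}), we find that $C/gC=C/fC$ is the cokernel of the diagonal map
$$\bar E[f]\to\bigoplus_j\bar E[f]/\bar E[\ell_j].$$
Since $\bar S/f\bar S=R/pR$, taking Matlis duals gives an exact sequence
$$0\to(C/gC)^\vee\to\bigoplus_j\ell_jR/pR\to R/pR\to R/(\ell_1,\dots,\ell_s)\to0.$$
The two middle terms have projective dimension one over $R$. Therefore
$$\mu^2_R(C/gC)=\dim_k\Tor_2^R(k,(C/gC)^\vee)=\dim_k\Tor_4^R(k,R/(\ell_1,\dots,\ell_s))=\binom s4.$$
By Proposition \ref{formula}, $\lambda(R,I)=1+\binom s4$.

\subsection{Dimension five.}
Let $\Theta$ be a triangulation of the space obtained by attaching a disc to a circle by a map of degree $p$. Let $\Delta$ be the join of $\Theta$ with an edge. It is pure of dimension four, and $\Gamma_A$ is connected. Let $z$ denote the variables of the vertices of $\Theta$, let $u,v$ be the variables of the edge, and let $y=(y_0,y_1,y_2)$ be three further variables. We take the following variant of Hartshorne's hypersurface \cite{Ha3}:
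$$f=u^2y_0+uvy_1+v^2y_2\in I_\Delta.$$

The link of a face that does not contain the edge is a cone. The link of the edge is $\Theta$, with $H_1(\Theta;V)=k$. The links of larger faces have dimension at most one, so their homology has no torsion. By Lemma \ref{graded},
$$C=H^3_{(y)}(k[u,v,y])\otimes_kE_z,$$
where $E_z$ is the top local cohomology module of $k[z]$. Thus $C[g]=G\otimes_kE_z$, where $G$ is the kernel of $f$ on $H^3_{(y)}(k[u,v,y])$.

We compute $\Ext_R(k,-)$ by the Koszul complex on all the variables. The Koszul cohomology of $E_z$ on $z$ is $k$, placed in degree zero. Hence
$$\Ext^5_R(k,C[g])\cong G/(u,v,y)G.$$
By Proposition \ref{formula} it remains to show that this space has infinite dimension.

Let $G_{a,b}$ be the part of $G$ of degree $a$ in $u,v$ and degree $-3-b$ in $y$. For fixed $b\geq0$, the sum $\bigoplus_aG_{a,b}$ is the kernel of a map of free $k[u,v]$-modules from rank $\binom{b+2}2$ to rank $\binom{b+1}2$. So it is nonzero. Let $a(b)$ be the least $a$ with $G_{a,b}\neq0$.

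For fixed $a$, the sum $\bigoplus_bG_{a,b}$ is the graded dual of the cokernel of an $(a+1)\times(a+3)$ matrix of linear forms in $y$. At a nonzero point of $k^3$, the transpose of this matrix is multiplication by a nonzero binary quadratic form on the binary forms of degree $a$, which is injective. So the cokernel has finite length.

It follows that $a(b)\to\infty$, and hence $a(b+1)>a(b)$ for infinitely many $b$. For each such $b$ both $G_{a(b)-1,b}$ and $G_{a(b),b+1}$ vanish, so the nonzero space $G_{a(b),b}$ injects into $G/(u,v,y)G$. Thus $\lambda(R,I)=\infty$. \qed

\begin{thebibliography}{99}

\bibitem{ABL} J. \`Alvarez Montaner, M. Blickle and G. Lyubeznik, {\it Generators of $D$-modules in positive characteristic}, Math. Res. Lett. {\bf 12} (2005), 459--473.

\bibitem{BBLSZ} B. Bhatt, M. Blickle, G. Lyubeznik, A. K. Singh and W. Zhang, {\it Local cohomology modules of a smooth $\mathbb Z$-algebra have finitely many associated primes}, Invent. Math. {\bf 197} (2014), 509--519.

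\bibitem{BB} M. Blickle and G. B\"ockle, {\it Cartier modules: finiteness results}, J. reine angew. Math. {\bf 661} (2011), 85--123.

\bibitem{BS} M. Brodmann and R. Y. Sharp, Local cohomology, second edition, Cambridge University Press, 2013.

\bibitem{Ha1} R. Hartshorne, {\it Complete intersections and connectedness}, Amer. J. Math. {\bf 84} (1962), 497--508.

\bibitem{Ha2} R. Hartshorne, {\it Cohomological dimension of algebraic varieties}, Ann. of Math. {\bf 88} (1968), 403--450.

\bibitem{Ha3} R. Hartshorne, {\it Affine duality and cofiniteness}, Invent. Math. {\bf 9} (1970), 145--164.

\bibitem{HNPW} D. J. Hern\'andez, L. N\'u\~nez-Betancourt, F. P\'erez and E. E. Witt, {\it Cohomological dimension, Lyubeznik numbers, and connectedness in mixed characteristic}, J. Algebra {\bf 514} (2018), 442--467.

\bibitem{HH} M. Hochster and C. Huneke, {\it Indecomposable canonical modules and connectedness}, Contemp. Math. {\bf 159} (1994), 197--208.

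\bibitem{L1} G. Lyubeznik, {\it Finiteness properties of local cohomology modules (an application of $D$-modules to commutative algebra)}, Invent. Math. {\bf 113} (1993), 41--55.

\bibitem{L2} G. Lyubeznik, {\it $F$-modules: applications to local cohomology and $D$-modules in characteristic $p>0$}, J. reine angew. Math. {\bf 491} (1997), 65--130.

\bibitem{L3} G. Lyubeznik, {\it Injective dimension of $D$-modules: a characteristic-free approach}, J. Pure Appl. Algebra {\bf 149} (2000), 205--212.

\bibitem{L4} G. Lyubeznik, {\it On some local cohomology invariants of local rings}, Math. Z. {\bf 254} (2006), 627--640.

\bibitem{Ma1} L. Ma, {\it Infinitely many associated primes of local cohomology modules of ramified regular local rings}, arXiv:2604.10964.

\bibitem{Ma2} L. Ma, {\it Local cohomological dimension and depth in mixed characteristic}, arXiv:2608.08092.

\bibitem{Mu} M. Musta\c t\u a, {\it Local cohomology at monomial ideals}, J. Symbolic Comput. {\bf 29} (2000), 709--720.

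\bibitem{NW} L. N\'u\~nez-Betancourt and E. E. Witt, {\it Lyubeznik numbers in mixed characteristic}, Math. Res. Lett. {\bf 20} (2013), 1125--1143.

\bibitem{PS} C. Peskine and L. Szpiro, {\it Dimension projective finie et cohomologie locale}, Inst. Hautes \'Etudes Sci. Publ. Math. {\bf 42} (1973), 47--119.

\bibitem{Sc} A. Scheffelin, {\it The second vanishing theorem in ramified mixed characteristic}, arXiv:2606.26867.

\bibitem{Sch} P. Schenzel, {\it On Lyubeznik's invariants and endomorphisms of local cohomology modules}, arXiv:0704.2007.

\bibitem{St} A. St\"abler, {\it On top dimensional Lyubeznik numbers in mixed characteristic}, arXiv:1609.06372.

\bibitem{Z1} W. Zhang, {\it On the highest Lyubeznik number of a local ring}, Compos. Math. {\bf 143} (2007), 82--88.

\bibitem{Z2} W. Zhang, {\it The second vanishing theorem for local cohomology modules}, arXiv:2102.12545.

\end{thebibliography}
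\end{document}
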